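\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

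\begin{document}

\title{Solvable Galois extensions and class groups of unbounded $n$-rank\footnote{MSC classes: 11R29 (Primary) 11R32, 12F12 (Secondary)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite solvable group, and let $n>1$ divide a power of $\#G$. We prove that the $n$-rank of the class group is unbounded among Galois extensions of $\Q$ with group $G$. More generally, over any number field, every nilpotent group whose order divides a power of $\#G$ occurs as an unramified Galois group over infinitely many extensions with group $G$.
\end{abstract}


\section{Introduction}

For a number field $K$ and an integer $n>1$, we write $\rank_n\Cl(K)$ for the largest $r$ such that the ideal class group of $K$ contains a copy of $(\Z/n\Z)^r$. The Cohen--Lenstra heuristics predict the following statement, which is Conjecture~1.1 in \cite{GG}.

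\begin{conjecture}
\label{conj}
For all integers $d,n>1$, there are number fields $K$ of degree $d$ for which $\rank_n\Cl(K)$ is arbitrarily large.
\end{conjecture}

For general $d$ and $n$, the constructions of Nakano \cite{Nakano} and Levin \cite{Levin} give ranks which are linear in $d$. J.~Gillibert and P.~Gillibert \cite{GG} considered the finer problem in which $K/\Q$ is required to be Galois with a given group $G$. They reach the rank $\#G-1$ for the eight nontrivial finite subgroups of $\PGL_2(\Q)$, when $n$ is prime to $6$.

There are two known sources of unbounded rank for a fixed group $G$. The first one is genus theory \cite{Brumer,RZ}. It needs ramification indices divisible by $n$, so that $n$ has to divide the exponent of $G$. The second one concerns $G=\Z/p\Z$, and allows $n$ to be any power of the prime $p$. Here unboundedness follows from the distribution theorems of Smith \cite{Smith17,Smith22}, proved earlier for odd $p$ by Koymans and Pagano \cite{KP} under GRH. Smith's results hold over many base fields $F$. But they describe the family of all cyclic extensions of degree $p$ of $F$, and do not single out those which lie in a $G$-extension of $\Q$.

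We prove that the rank is unbounded for every solvable group $G$, and for every $n$ composed of primes dividing $\#G$. In fact, we also obtain non-abelian unramified extensions.

\begin{theorem}
\label{thm:main}
Let $k$ be a number field, and let $S$ be a finite set of places of $k$. Let $G\neq 1$ be a finite solvable group, and let $N$ be a finite nilpotent group whose order divides a power of $\#G$. Then there are infinitely many fields $K$ such that
\begin{enumerate}
\item[(1)] $K/k$ is Galois with group $G$;
\item[(2)] $K$ has a Galois extension $K'$ with group $N$ which is unramified at all places;
\item[(3)] the places in $S$ split completely in $K'$.
\end{enumerate}
\end{theorem}

Taking $N=(\Z/n\Z)^r$, we deduce the following by class field theory.

\begin{corollary}
\label{cor:main}
Let $G$ be a finite solvable group, and let $n>1$ divide a power of $\#G$. Then $\rank_n\Cl(K)$ is unbounded among totally real Galois extensions $K/\Q$ with group $G$.
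\end{corollary}

Thus, when $n$ divides a power of $d$, Conjecture~\ref{conj} holds with any prescribed solvable Galois group of order $d$. Table~\ref{table} compares this with earlier work. We do not prove the whole conjecture: our method gives nothing at primes which do not divide $\#G$, for instance when $d=2$ and $n=3$.

\begin{table}[ht]
\caption{Groups $G$ and integers $n$ for which $\rank_n\Cl(K)$ is unbounded among Galois extensions $K/\Q$ with group $G$.}
\label{table}
\bigskip
\centering
\begin{tabular}{|c|c|l|}
\hline
$G$ & $n$ & reference \\
\hline
abelian & divides the exponent of $G$ & genus theory \cite{Brumer,RZ} \\
$\Z/2\Z$ & power of $2$ & Smith \cite{Smith17} \\
$\Z/p\Z$ & power of $p$ & Koymans--Pagano \cite{KP} (GRH), Smith \cite{Smith22} \\
solvable & divides a power of $\#G$ & Corollary~\ref{cor:main} \\
\hline
\end{tabular}
\end{table}

Unramified extensions with a prescribed solvable or nilpotent group $N$ were constructed by Kim \cite{Kim} and K\"onig \cite{Koenig}. Their base fields are abelian, of a degree which grows with the orders of the elements of $N$. In Theorem~\ref{thm:main}, only the prime factors of $\#N$ matter.

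\begin{example}
Every abelian group of order $2^a3^b$ embeds in the class group of a totally real Galois field with group $A_4$, and of one with group $\SL_2(\F_3)$. These fields have no quadratic subfield from which the $2$-part could be inherited.
\end{example}

The main ingredient of the proof is Theorem~\ref{thm:cyclic}. It uses Ramsey's theorem to group ramified primes into blocks which do not interact inside a given $p$-group. Ramsey-type arguments on families of primes were brought to class groups by Smith \cite{Smith17}, and Demeio \cite{Demeio} has used a combinatorial principle of Smith to reprove Shafarevich's theorem on solvable groups. Our blocks need no governing fields and no analytic estimates. To pass from cyclic extensions to $G$-extensions, we adapt Shafarevich's method, as presented by Schmidt and Wingberg \cite{SW}. Lemmas~\ref{lem:shrink}, \ref{lem:primes} and~\ref{lem:lift} are variants of steps in that proof, and we prove them in the form we need.

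Throughout the paper, $p$ is a prime, $\Gamma_k$ is the absolute Galois group of $k$, and $D_v\leq\Gamma_k$ is a decomposition group at the place $v$. All homomorphisms are continuous.


\section{Families of homomorphisms to a $p$-group}

Let $\cB(M,r)$ be the set of tuples $B=(B_1,\dots,B_r)$ of pairwise disjoint subsets of $\{1,\dots,M\}$. We write $U\subseteq B$ if $U_j\subseteq B_j$ for all $j$, and we put $|U|=\sum_j\#U_j$. The tuple of empty sets is denoted by $\emptyset$. The tuple $B^{(j)}$ is obtained from $B$ by emptying all the entries other than $B_j$.

We say that a map $f$ from $\cB(M,r)$ to an $\F_p$-vector space has \emph{degree at most $D$} if there are vectors $c(U)$ such that, for all $B$,
$$
f(B)=\sum_{U\subseteq B,\ |U|\leq D}c(U).
$$

\begin{lemma}
\label{lem:poly}
Let $P$ be a finite $p$-group, let $\Phi$ be a free pro-$p$ group on a finite set $X$, and let $\phi_B:\Phi\to P$ be homomorphisms indexed by $B\in\cB(M,r)$. Assume that for each $x\in X$ there are an index $i$ and elements $g_1,\dots,g_r\in P$ such that $\phi_B(x)=g_j$ when $i\in B_j$, and $\phi_B(x)=1$ when $i$ lies in no $B_j$. Then, for each $w\in\Phi$, the map $B\mapsto\phi_B(w)\in\F_p[P]$ has degree at most $\#P$.
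\end{lemma}

\begin{proof}
The intersection of the kernels of the $\phi_B$ is open, so we may assume that $w$ is a finite word in $X$. Let $\epsilon_{ij}$ be $1$ if $i\in B_j$, and $0$ otherwise. In the group algebra we have
$$
\phi_B(x^{\pm1})=1+\sum_j\epsilon_{ij}\,(g_j^{\pm1}-1).
$$
The augmentation ideal of $\F_p[P]$ is nilpotent, hence its $\#P$-th power is zero. Expanding the word $w$, we obtain a polynomial of degree at most $\#P$ in the $\epsilon_{ij}$. Each monomial is either identically zero, or the indicator function of a condition $U\subseteq B$ with $|U|\leq\#P$.
\end{proof}

\begin{lemma}
\label{lem:ramsey}
Let $D,r\geq1$, and let $W$ be a finite $\F_p$-vector space. There is an integer $M$ with the following property. Given maps $f_0,f_1,\dots,f_M:\cB(M,r)\to W$ of degree at most $D$, there is a tuple $B$ of non-empty sets such that
$$
f_0(B)=f_0(\emptyset),\qquad\text{and}\qquad f_i(B)=f_i(B^{(j)})\quad\text{for all $j$ and all $i\in B_j$.}
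$$
\end{lemma}

\begin{proof}
Let $c_i(U)$ be the coefficients of $f_i$, and let $q>D$ be a power of $p$. We colour the subsets $X\subseteq\{1,\dots,M\}$ with at most $D+1$ elements. The colour of $X$ is the family of all $c_i(U)$, where $i\in X\cup\{0\}$, $|U|\leq D$, and the entries of $U$ are subsets of $X$. Here $X$ is identified with $\{1,\dots,\#X\}$ by the increasing bijection. The number of colours does not depend on $M$. By Ramsey's theorem, if $M$ is large, there is a set of $rq$ indices in which any two coloured subsets of the same size have the same colour. We cut it into consecutive blocks $B_1<\dots<B_r$ of size $q$.

Let $i\in B_j$. For $U\subseteq B$ with $|U|\leq D$, the vector $c_i(U)$ depends only on the set $U_j$ and on the numbers $u_l=\#U_l$ for $l\neq j$. The number of $U$ with these data is $\prod_{l\neq j}\binom{q}{u_l}$. Since $u_l<q$, it is divisible by $p$ unless all the $u_l$ vanish. Hence $f_i(B)=f_i(B^{(j)})$. The same count, with no distinguished block, gives $f_0(B)=f_0(\emptyset)$.
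\end{proof}

Let now $H$ be a finite group. We denote by $\cF(m)$ the free pro-$p$ group on symbols $x_{i,h}$, where $1\leq i\leq m$ and $h\in H$, with the action $h'\cdot x_{i,h}=x_{i,h'h}$. Let $\cF_c(m)$ be its quotient by the $(c+1)$-th term of the lower $p$-central series. This is a finite group of exponent dividing $p^c$, and $\cF_1(m)=\F_p[H]^m$. The kernel $Z_c(m)$ of $\cF_c(m)\to\cF_{c-1}(m)$ is central and elementary abelian. Every finite $p$-group with an action of $H$ is an equivariant quotient of some $\cF_c(m)$.

A tuple $B\in\cB(m,s)$ of non-empty sets defines an equivariant surjection $\psi:\cF(m)\to\cF(s)$, which sends $x_{i,h}$ to $x_{j,h}$ if $i\in B_j$, and to $1$ if $i$ lies in no $B_j$. We call $\psi$ a \emph{contraction}, and we use the same letter for all the maps it induces. A composite of contractions is a contraction.

The next statement is a form of Shafarevich's shrinking lemma. The use of the Chevalley--Warning theorem follows \cite[Prop.~2]{SW}, where it is attributed to Sonn.

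\begin{lemma}
\label{lem:shrink}
Given $H$ and integers $c,s,t\geq1$, there is an integer $m$ such that any $t$ elements, each taken in one of the groups
$$
\cF_c(m),\qquad Z_c(m)\otimes Z_c(m),\qquad Z_c(m)\otimes\cF_1(m),
$$
are simultaneously killed by some contraction $\cF(m)\to\cF(s)$.
\end{lemma}

\begin{proof}
Let $P=\cF_c(s)\times\cF_c(s)$, let $u>t(p-1)(\#P)^2$, and let $m=su$. We identify $\{1,\dots,m\}$ with the set of pairs $(j,a)$, where $j\leq s$ and $a\leq u$. For $J\subseteq\{1,\dots,u\}$, let $\psi_J$ send $x_{(j,a),h}$ to $x_{j,h}$ if $a\in J$, and to $1$ otherwise. This is a contraction when $J$ is not empty.

To each of the given elements we attach an element $\alpha\in\F_p[\cF_c(m)\times\cF_c(m)]$. For a group element $g$, we take $\alpha=(g,1)$. For a tensor $\sum g_l\otimes g'_l$, we take $\alpha=\sum(g_l,g'_l)$, after lifting the $g'_l$ to $\cF_c(m)$ if necessary. If $\psi_J(\alpha)=\psi_\emptyset(\alpha)$ in $\F_p[P]$, then $\psi_J$ kills the given element.

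By Lemma~\ref{lem:poly} with $r=1$, the map $J\mapsto\psi_J(\alpha)$ has degree at most $\#P$. For $X\in\F_p^u$, let $J$ be the support of $X$, whose indicator function is $a\mapsto X_a^{p-1}$. Our conditions become $t\,\#P$ equations of degree at most $(p-1)\#P$ in $X$, and $X=0$ is a solution. By the Chevalley--Warning theorem there is a nonzero solution.
\end{proof}

Shafarevich's theorem states that, for a number field $k$ and a finite nilpotent group $Q$ with an action of $H$, every surjection $\Gamma_k\to H$ lifts to a surjection $\Gamma_k\to Q\rtimes H$; see \cite{SW} or \cite[Chap.~IX, \S6]{NSW}. Local conditions are easily added.

\begin{corollary}
\label{cor:shaf}
Let $\rho:\Gamma_k\to H$ be surjective, let $Q$ be a finite $p$-group with an action of $H$, and let $S$ be a finite set of places such that $\rho(D_v)=1$ for $v\in S$. Then $\rho$ lifts to a surjection $\phi:\Gamma_k\to Q\rtimes H$ such that $\phi(D_v)=1$ for $v\in S$.
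\end{corollary}

\begin{proof}
Write $Q$ as a quotient of $\cF_c(s)$. For $m$ large, lift $\rho$ to a surjection onto $\cF_c(m)\rtimes H$. For $v\in S$, the image of $D_v$ lies in $\cF_c(m)$, and is generated by $\dim H^1(D_v,\F_p)$ elements. This number does not depend on $m$, so Lemma~\ref{lem:shrink} provides a contraction which kills all these images.
\end{proof}


\section{Unramified extensions of cyclic extensions of degree $p$}

In this section $F$ is a number field. Let $\Sel^p(F)$ be the group of classes in $F^\times/F^{\times p}$ whose valuations at all finite places are divisible by $p$. Its dimension is
$$
\delta=\dim\cO_F^\times/\cO_F^{\times p}+\eta,\qquad\text{where }\eta=\rank_p\Cl(F).
$$
Let $T$ be a finite set of primes $\fq$ of $F$ whose norms $|\fq|$ are congruent to $1$ modulo $p$. Let $G_T$ be the Galois group of the maximal pro-$p$ extension of $F$ which is unramified at all places outside $T$, including the infinite ones. We shall use the theorem of Koch and Shafarevich \cite[Theorem~11.3]{Koch}, which implies that
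\begin{equation}
\label{eq:koch}
\dim\ker\Big(H^2(G_T,\F_p)\to\prod_{\fq\in T}H^2(F_\fq,\F_p)\Big)\leq\delta.
\end{equation}

\begin{lemma}
\label{lem:pres}
The pro-$p$ group $G_T$ has a presentation with generators $u_1,\dots,u_\eta$ and $\tau_\fq$ $(\fq\in T)$, where $\tau_\fq$ generates an inertia group at $\fq$. The relations are
\begin{equation}
\label{eq:tame}
\sigma_\fq\tau_\fq\sigma_\fq^{-1}\tau_\fq^{-|\fq|}\qquad(\fq\in T),
\end{equation}
for suitable elements $\sigma_\fq$ of the free pro-$p$ group, together with at most $2\delta$ further relations.
\end{lemma}

\begin{proof}
Let the $u_l$ lift a basis of $\Cl(F)/p$. Together with the $\tau_\fq$, they generate $G_T$. Write $G_T=\Phi/R$, where $\Phi$ is free on these generators, and let $\sigma_\fq\in\Phi$ lift a Frobenius element at $\fq$. With coefficients in $\F_p$, we have an exact sequence
$$
0\to H^1(G_T)\to H^1(\Phi)\to H^1(R)^\Phi\to H^2(G_T)\to0.
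$$
The ray class group of conductor $\prod\fq$ has $p$-rank at least $\#T-\dim\cO_F^\times/\cO_F^{\times p}$. So the cokernel of $H^1(G_T)\to H^1(\Phi)$ has dimension at most $\delta$.

The maximal pro-$p$ quotient of $\Gamma_{F_\fq}$ has two generators and the single relation \eqref{eq:tame}. Therefore, if $f\in H^1(R)^\Phi$ vanishes on all the elements \eqref{eq:tame}, its image in $H^2(G_T)$ is trivial at each $\fq\in T$. By \eqref{eq:koch}, such $f$ form a space of dimension at most $2\delta$. Dually, $R/R^p[R,\Phi]$ is spanned by the elements \eqref{eq:tame} and at most $2\delta$ others. These generate $R$ as a closed normal subgroup.
\end{proof}

\begin{theorem}
\label{thm:cyclic}
Let $S$ be a finite set of places of $F$ containing those above $p$ and $\infty$. Let $N$ be a finite $p$-group, let $V$ be a finite $\F_p$-vector space, and let $b,m\geq1$. There is an integer $M$ with the following property.

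Let $\theta_1,\dots,\theta_M:\Gamma_F\to V$ be homomorphisms, and let $T_i$ be the set of places at which $\theta_i$ ramifies. Assume that
\begin{enumerate}
\item[(i)] the sets $S,T_1,\dots,T_M$ are pairwise disjoint, and $\#T_i\leq b$;
\item[(ii)] for each $i$, the images under $\theta_i$ of the inertia groups span $V$.
\end{enumerate}
Then there is a tuple $C\in\cB(M,m)$ of non-empty sets such that, for all linear forms $\lambda_1,\dots,\lambda_m$ on $V$ which are not all zero, the character
$$
\chi=\sum_{a=1}^m\ \sum_{i\in C_a}\lambda_a\circ\theta_i
$$
cuts out a cyclic extension $F_\chi/F$ of degree $p$, and $F_\chi$ has an everywhere unramified Galois extension with group $N$ in which all places above $S$ split completely.
\end{theorem}

\begin{proof}
\emph{The target group.} Let $P=N^p\rtimes\langle g\rangle$, where $g$ has order $p$ and permutes the factors cyclically. Let $\pi:P\to\F_p$ be the homomorphism with kernel $N^p$ such that $\pi(g)=1$. For $\nu\in N$, let $g_\nu$ be the conjugate of $g$ by $(\nu,1,\dots,1)$. Then $g_\nu$ has order $p$ and $\pi(g_\nu)=1$. Moreover $g_1=g$, and $g_\nu g^{-1}$ is an element of $N^p$ with first coordinate $\nu$.

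\emph{A family of homomorphisms.} We apply Lemma~\ref{lem:pres} to $T=\bigcup T_i$, and we write $G_T=\Phi/R$. By (i), the $\theta_i$ factor through $G_T$. Let $r=m\,\#N$. We index the entries of a tuple $B\in\cB(M,r)$ by the pairs $(a,\nu)$, where $a\leq m$ and $\nu\in N$. For each $\lambda=(\lambda_1,\dots,\lambda_m)$, we define $\phi_B^\lambda:\Phi\to P$ by
$$
\phi_B^\lambda(\tau_\fq)=g_\nu^{\,\lambda_a(\theta_i(\tau_\fq))}\qquad\text{if $\fq\in T_i$ and $i\in B_{a,\nu}$},
$$
all the other generators being sent to $1$. We also put
$$
\chi_B^\lambda=\sum_{a,\nu}\ \sum_{i\in B_{a,\nu}}\lambda_a\circ\theta_i .
$$

\emph{Choice of the blocks.} Let $f_0(B)$ be the list, for all $\lambda$, of the following values:
\begin{itemize}
\item $\phi_B^\lambda(w)\in\F_p[P]$, where $w$ is one of the further relations of Lemma~\ref{lem:pres}, or a chosen lift to $\Phi$ of a Frobenius element at a finite place of $S$;
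\item $\chi_B^\lambda(u_l)\in\F_p$, for $1\leq l\leq\eta$.
\end{itemize}
For $i\geq1$, let $f_i(B)$ be the list of the $\phi_B^\lambda(\sigma_\fq)\in\F_p[P]$, for all $\lambda$ and all $\fq\in T_i$. By Lemma~\ref{lem:poly}, these maps have degree at most $\#P$. The lengths of the lists are bounded independently of $M$ and of the $\theta_i$, so we may view them as vectors in a fixed space $W$. We let $M$ and $B$ be given by Lemma~\ref{lem:ramsey}, and we put $C_a=\bigcup_\nu B_{a,\nu}$.

\emph{The relations hold.} Fix $\lambda\neq0$, and write $\phi=\phi_B^\lambda$ and $\chi=\chi_B^\lambda$. Since $f_0(B)=f_0(\emptyset)$, the map $\phi$ kills the further relations and the Frobenius elements at $S$, and $\chi(u_l)=0$ for all $l$. Now let $\fq\in T_i$. If $i$ lies in no block, then $\phi(\tau_\fq)=1$. If $i\in B_{a,\nu}$, then
$$
\phi(\sigma_\fq)=\phi^\lambda_{B^{(a,\nu)}}(\sigma_\fq)\in\langle g_\nu\rangle .
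$$
In both cases $\phi(\sigma_\fq)$ commutes with $\phi(\tau_\fq)$, whose order divides $p$. Hence $\phi$ kills \eqref{eq:tame}. It follows that $\phi$ defines a homomorphism $\Gamma_F\to G_T\to P$, which is trivial on the decomposition groups at $S$. Comparing values on the generators, we see that $\pi\circ\phi=\chi$.

\emph{Conclusion.} Choose $a$ with $\lambda_a\neq0$. Each $B_{a,\nu}$ is non-empty, so by (ii) the image of $\phi$ contains every $g_\nu$. Thus $\chi\neq0$, and the first coordinate of $\phi$ is a surjection $\Gamma_{F_\chi}\to N$. The image of an inertia group of $\Gamma_F$ lies in a conjugate of $\langle g\rangle$, and therefore meets $\ker\pi$ trivially. So this surjection is unramified everywhere.
\end{proof}

\begin{remark}
The nilpotence of the augmentation ideal is essential here. If we replaced $N$ by a group of order prime to $p$, then $P$ would not be a $p$-group, and Lemma~\ref{lem:poly} would fail. This is the reason for the hypothesis on $\#N$ in Theorem~\ref{thm:main}.
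\end{remark}


\section{Embedding the cyclic extensions}

\subsection{Strategy}

For each prime $p$ dividing $\#N$, we shall place one of the fields $F_\chi$ of Theorem~\ref{thm:cyclic} in the first $p$-layer of a $G$-extension. The corresponding embedding problem need not be split. Shafarevich's method solves it only after a contraction, over which we have no control. This is harmless, because Theorem~\ref{thm:cyclic} holds for all nonzero $\lambda$ at once. It remains to construct characters $\theta_i$ which are suitable for Shafarevich's method, and which ramify at a bounded number of primes.

\subsection{Choice of the auxiliary primes}

Let $E/k$ be a Galois extension of number fields, whose group $\Delta$ has order prime to $p$, and assume that $\mu_p\subset E$. Let $\Omega/k$ be a finite Galois extension containing $E$. Let $T$ be a finite set of places of $k$, containing those above $p$ and $\infty$ and those which ramify in $\Omega$. We put
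$$
\cH_T=\prod_{w\mid T}E_w^\times/E_w^{\times p},\qquad \cK(\Omega)=(E^\times\cap\Omega^{\times p})/E^{\times p}.
$$
The product of the Hilbert symbols $(\ ,\ )_w$ is a pairing $\langle\ ,\ \rangle$ on $\cH_T$ with values in $\mu_p$. Elements of $E^\times$ are paired through their images in $\cH_T$.

The idea of cancelling residue symbols between two or three primes is due to Shafarevich; compare \cite[Theorem~13]{SW}.

\begin{lemma}
\label{lem:primes}
Let $Y\leq\cH_T$ be a $\Delta$-stable subgroup which is orthogonal to itself and to $\cK(\Omega)$, and let $y_1,\dots,y_t\in Y$. Then there are elements $z_a\in E^\times$, and disjoint sets $R_a$ of two or three primes of $E$, for $1\leq a\leq t$, such that:
\begin{enumerate}
\item[(1)] the image of $z_a$ in $\cH_T$ is $y_a$;
\item[(2)] the primes in $\bigcup R_a$ lie above pairwise distinct primes of $k$, which are outside $T$ and split completely in $\Omega$;
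\item[(3)] for $w\nmid T$, the valuation $w(z_a)$ is prime to $p$ if and only if $w\in R_a$;
\item[(4)] for $\fP\in R_b$ and $\sigma\in\Delta$, the element $\sigma z_a$ is a $p$-th power in $E_\fP$, unless $a=b$ and $\sigma=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat the case $t=1$. Indeed, once $z_1$ is found, we adjoin to $\Omega$ the $p$-th roots of all the $\sigma z_1$, we add to $T$ the primes below $R_1$, and we extend the elements of $Y$ by $1$ at the new places. By Kummer theory, the new group $\cK(\Omega)$ is generated by the old one and the $\sigma z_1$. It is still orthogonal to $Y$, because $\sigma y_1\in Y$. So we may conclude by induction.

Let $y=y_1$ if $p=2$, and let $y\in Y$ be the square root of $y_1$ if $p$ is odd. We construct a sequence of pairs $(\gamma_j,\fP_j)$, where the $\fP_j$ are primes as in (2), and $\gamma_j\in E^\times$ has image $y$ in $\cH_T$. Outside $T$, the valuations of $\gamma_j$ modulo $p$ will be $1$ at $\fP_j$, and $0$ elsewhere.

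Suppose that the pairs with $i<j$ are known. Let $T'$ be the union of $T$ and of the primes of $k$ below these $\fP_i$. Extend $y$ to an element $y'\in\cH_{T'}$ by \emph{arbitrary} units at the new places. Let $E'$ be the maximal abelian extension of $E$ of exponent $p$ unramified outside $T'$. The Artin symbol of $y'$ in $\Gal(E'/E)$ is trivial on $E'\cap\Omega$, because $y$ is orthogonal to $\cK(\Omega)$ and $\Omega$ is unramified at the new places. By Chebotarev's theorem, there is a prime $\fP_j\nmid T'$, of degree one over $k$ and split in $\Omega$, whose Frobenius in $\Gal(E'/E)$ is the inverse of this symbol. Consider the id\`ele with components $y'$ above $T'$, a uniformizer at $\fP_j$, and $1$ elsewhere. By class field theory, it is the product of an element $\gamma_j\in E^\times$, of a $p$-th power, and of a unit id\`ele supported outside $T'$. This gives the $j$-th pair.

For $\sigma\in\Delta\setminus\{1\}$, we put
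$$
[i,j](\sigma)=(\sigma\gamma_i,\gamma_j)_{\fP_j}.
$$
This symbol determines the class of $\sigma\gamma_i$ modulo $p$-th powers at $\fP_j$. By choosing the units in $y'$, we can prescribe the functions $[j,i]$ for all $i<j$ at the $j$-th step. Since $\langle\sigma y,y\rangle=1$, the product formula gives
\begin{equation}
\label{eq:recip}
[i,j](\sigma)=(\gamma_j,\sigma\gamma_i)_{\sigma\fP_i}=\sigma\big([j,i](\sigma^{-1})\big)
\end{equation}
for all $i$ and $j$. We write $s_i=[i,i]$. There are only finitely many possibilities for this function.

Assume that $p$ is odd. We prescribe $[j,i]=s_i^{-1}$ for $i<j$. By \eqref{eq:recip}, we also have $[i,j]=s_i^{-1}$. Choose $i<j$ such that $s_i=s_j$. Then $z_1=\gamma_i\gamma_j$ and $R_1=\{\fP_i,\fP_j\}$ have the required properties.

Assume that $p=2$. As $\#\Delta$ is odd, $\Delta\setminus\{1\}$ is the disjoint union of two sets $\Delta^+$ and $\Delta^-$ which are exchanged by inversion. Let $s_i^\pm$ be the function equal to $s_i$ on $\Delta^\pm$, and to $1$ on $\Delta^\mp$. For $i<j$, we prescribe $[j,i]=s_i^+$ if there is no $l$ with $i<l<j$ and $s_l=s_i$, and $[j,i]=s_i^-$ otherwise. By \eqref{eq:recip}, $[i,j]$ is then the other one of these two functions. Let $s$ occur at least three times among the $s_i$, and let $i<j<l$ be its first three occurrences. Then
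$$
[j,i]\,[l,i]=[i,j]\,[l,j]=[i,l]\,[j,l]=s^+s^-=s .
$$
Since $s^2=1$, we may take $z_1=\gamma_i\gamma_j\gamma_l$ and $R_1=\{\fP_i,\fP_j,\fP_l\}$.
\end{proof}

\begin{remark}
\label{rmk:cor}
We fix an isomorphism $\mu_p\simeq\F_p$, so that $H^1(E,\F_p)=E^\times/E^{\times p}$, and similarly for the completions. This twists the action of $\Delta$ by a character, which does not change the stable subgroups. Let $Z$ be a finite $\F_p[\Delta]$-module, let $\xi_1,\dots,\xi_t\in Z$, and let
$$
x=\cores_{E/k}\Big(\sum_a z_a\otimes\xi_a\Big)\in H^1(k,Z).
$$
By (3), the class $x$ is unramified outside $T$ and the primes below $\bigcup R_a$. By (3) and (4), its restriction to a decomposition group at $\fP\in R_a$ is a homomorphism with image $\F_p\xi_a$, under which the inertia group has the same image.
\end{remark}

\subsection{Lifting along the $p$-central series}

Let $H$ be a group of order prime to $p$, and let $\rho:\Gamma_k\to H$ be a surjection with kernel $\Gamma_L$. We fix $e\geq1$, and we put $E=L(\mu_p)$ and $L'=L(\mu_{p^e})$. Then $\Delta=\Gal(E/k)$ has order prime to $p$. Let $S$ be a finite set of places of $k$, containing those above $p$ and $\infty$ and those which ramify in $L$. We take $S$ large enough that no nontrivial subextension of $L'/E$ is split at all places above $S$.

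For $1\leq c\leq e$, a \emph{Scholz map of level $c$ and rank $m$} is a surjection $\phi:\Gamma_k\to\cF_c(m)\rtimes H$ which lifts $\rho$, and such that
\begin{enumerate}
\item[(S1)] $\phi(D_v\cap\Gamma_L)=1$ for all $v\in S$;
\item[(S2)] if $\phi$ ramifies at $v\notin S$, then $v$ splits completely in $L'$ and $\phi(D_v)$ is cyclic.
\end{enumerate}
The composite of a Scholz map with a contraction is a Scholz map.

\begin{lemma}
\label{lem:lift}
Let $1\leq c<e$ and $s\geq1$. There is an integer $m$ with the following property: for every Scholz map $\phi$ of level $c$ and rank $m$, there is a contraction $\psi$ such that $\psi\circ\phi$ lifts to a Scholz map of level $c+1$ and rank $s$.
\end{lemma}

\begin{proof}
Let $Z=Z_{c+1}(m)$, on which $\Gamma_k$ acts through $H$.

\emph{Local lifts.} At each place $v$ we choose a lift $\phi_v:D_v\to\cF_{c+1}(m)\rtimes H$ of $\phi|_{D_v}$. If $v\in S$, then $\phi(D_v)$ has order prime to $p$, and by the Schur--Zassenhaus theorem we can take $\phi_v$ trivial on $D_v\cap\Gamma_L$. If $v\notin S$ is unramified, we take $\phi_v$ unramified. If $v\notin S$ is ramified, then $\mu_{p^e}\subset k_v$, so that $D_v^{\mathrm{ab}}/p^e\simeq(\Z/p^e\Z)^2$. We can then take $\phi_v$ with values in the cyclic group generated by a lift of a generator of $\phi(D_v)$.

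\emph{A global lift.} The restriction map $H^2(k,Z)\to H^2(E,Z)$ is injective, and over $E$ the module $Z$ is a sum of copies of $\mu_p$. By the Hasse principle for the Brauer group, a locally trivial class in $H^2(k,Z)$ is zero. Hence $\phi$ has a lift $\tilde\phi:\Gamma_k\to\cF_{c+1}(m)\rtimes H$. It is surjective, because $Z$ lies in the Frattini subgroup of $\cF_{c+1}(m)$.

Let $T$ be the union of $S$ and of the places at which $\tilde\phi$ ramifies. For $v\in T$, the lifts $\phi_v$ and $\tilde\phi|_{D_v}$ differ by a class $\epsilon_v\in H^1(k_v,Z)$. Restricting to the completions of $E$, we obtain a $\Delta$-invariant element $\epsilon\in\cH_T\otimes Z$.

\emph{Contraction.} Let $\bar\phi\in H^1(E,\F_p)\otimes\cF_1(m)$ be the homomorphism $\Gamma_E\to\cF_1(m)$ induced by $\phi$. Consider the elements
$$
\langle\epsilon,\epsilon\rangle\in Z\otimes Z,\qquad
\langle\epsilon,\bar\phi\rangle\in Z\otimes\cF_1(m),\qquad
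\langle\epsilon,\kappa\rangle\in Z\quad(\kappa\in\cK(L')).
$$
Their number does not depend on $m$ or on $\phi$. We take $m$ as in Lemma~\ref{lem:shrink}, so that some contraction $\psi:\cF(m)\to\cF(s)$ kills all of them. We replace $\phi$, $\tilde\phi$, $\phi_v$, $\epsilon$ and $Z$ by their images under $\psi$, and we keep the same set $T$. The rank is now $s$, and the elements above vanish.

\emph{Correction of the lift.} Let $\Omega$ be the compositum of $L'$ and of the field cut out by $\tilde\phi$. Any character of order $p$ of $\tilde\phi(\Gamma_E)=\cF_{c+1}(s)$ is a linear form in $\bar\phi$, and so is trivial at the places above $S$. By the choice of $S$, it does not factor through $\Gal(L'/E)$. Therefore
$$
\Gal(\Omega/E)=\cF_{c+1}(s)\times\Gal(L'/E),
$$
and $\cK(\Omega)$ is generated by $\cK(L')$ and the coordinates of $\bar\phi$.

Write $(\#\Delta)^{-1}\epsilon=\sum y_a\otimes\xi_a$, where $(\xi_a)$ is a basis of $Z$. The span $Y$ of the $y_a$ is $\Delta$-stable, because $\epsilon$ is invariant. By the previous step, it is orthogonal to itself and to $\cK(\Omega)$. Lemma~\ref{lem:primes} and Remark~\ref{rmk:cor} give a class $x\in H^1(k,Z)$. Its localization at $v\in T$ is
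$$
(\#\Delta)^{-1}\sum_{w\mid v}[E_w:k_v]\,\epsilon_v=\epsilon_v .
$$
Let $\phi'$ be the twist of $\tilde\phi$ by a cocycle representing $x$. This is a surjective lift of $\phi$. At $v\in T$ it is conjugate to $\phi_v$, hence satisfies (S1) or (S2). If it ramifies at $v\notin T$, then $v$ lies below some $R_a$, so it splits completely in $\Omega$. In this case $\tilde\phi(D_v)=1$, and $\phi'(D_v)$ is cyclic by Remark~\ref{rmk:cor}. Thus $\phi'$ is a Scholz map.
\end{proof}

\subsection{The first $p$-layer}

\begin{theorem}
\label{thm:layer}
Let $H$ be a group of order prime to $p$, acting on a finite $p$-group $Q$. Let $H_0$ be a normal subgroup of $H$, and let $\lambda:Q\rtimes H_0\to\F_p$ be a nonzero homomorphism. Let $\rho:\Gamma_k\to H$ be a surjection with kernel $\Gamma_L$, let $N$ be a finite $p$-group, and let $S$ be a finite set of places of $k$. Then $\rho$ lifts to a surjection $\phi:\Gamma_k\to Q\rtimes H$ such that
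\begin{enumerate}
\item[(1)] $\phi(D_v\cap\Gamma_L)=1$ for all $v\in S$;
\item[(2)] the fixed field of $\phi^{-1}(\ker\lambda)$ has an everywhere unramified Galois extension with group $N$, in which all places above $S$ split completely.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose an equivariant surjection $\cF_e(s)\to Q$, and we enlarge $S$ as in the previous subsection. Applying Lemma~\ref{lem:lift} at the levels $e-1,\dots,1$, we find an integer $m$ such that every Scholz map of level $1$ and rank $m$ has a contraction which lifts to a Scholz map of level $e$ and rank $s$.

Let $F=L^{H_0}$, and let $V$ be the space of $H_0$-coinvariants of $\F_p[H]$. Let $M$ be given by Theorem~\ref{thm:cyclic} for $F$, the places of $F$ above $S$, the groups $N$ and $V$, and the integers $b=3\,\#H$ and $m$.

We apply Lemma~\ref{lem:primes} with $T=S$, $\Omega=L'$ and $y_1=\dots=y_M=1$. We then apply Remark~\ref{rmk:cor} with $Z=\cF_1(M)$ and $\xi_i=x_{i,1}$. A cocycle in the resulting class defines a lift $\phi_0:\Gamma_k\to\cF_1(M)\rtimes H$ of $\rho$, which satisfies (S1) and (S2). The inertia groups at the primes of $k$ below $R_i$, together with their conjugates, generate the $i$-th factor $\F_p[H]$ of $\cF_1(M)$. In particular $\phi_0$ is surjective, hence is a Scholz map.

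The group $V^M$ is the largest elementary abelian $p$-quotient of $\cF_1(M)\rtimes H_0$. So the restriction of $\phi_0$ to $\Gamma_F$ gives homomorphisms $\theta_1,\dots,\theta_M:\Gamma_F\to V$. They are trivial at the places above $S$, where the image of $\phi_0$ has order prime to $p$. Moreover $\theta_i$ ramifies only above the two or three primes of $k$ which lie below $R_i$, and the images of its inertia groups span $V$. Thus the hypotheses of Theorem~\ref{thm:cyclic} hold.

Let $C\in\cB(M,m)$ be given by that theorem, and let $\phi_1$ be the contraction of $\phi_0$ defined by $C$. By the choice of $m$, some contraction $\psi\circ\phi_1$ lifts to a Scholz map of level $e$ and rank $s$. Let $\phi$ be the composite of this lift with $\cF_e(s)\rtimes H\to Q\rtimes H$. It is surjective and satisfies (1).

The pull-back of $\lambda$ to $\cF_e(s)\rtimes H_0$ comes from a nonzero linear form on $V^s$. Composing it with the surjection $\psi:V^m\to V^s$, we obtain linear forms $\lambda_1,\dots,\lambda_m$ on $V$, not all zero, such that
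$$
\lambda\circ\phi|_{\Gamma_F}=\sum_{a=1}^m\ \sum_{i\in C_a}\lambda_a\circ\theta_i .
$$
Hence (2) follows from Theorem~\ref{thm:cyclic}.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}

\subsection{Decomposition of the group}

Let $G=G_0>G_1>\dots>G_\ell=1$ be a chief series. Each $G_{i-1}/G_i$ is an elementary abelian $p_i$-group, for some prime $p_i$. We define subgroups $W_i$ with $W_iG_i=G$ by descending induction, starting from $W_\ell=G$. Given $W_i$, let $Q_i$ be a Sylow $p_i$-subgroup of $W_i\cap G_{i-1}$, and let $W_{i-1}$ be its normalizer in $W_i$. The Frattini argument gives $W_i=W_{i-1}(W_i\cap G_{i-1})$, hence $W_{i-1}G_{i-1}=G$. By construction $Q_i$ maps onto $G_{i-1}/G_i$, and $Q_j$ normalizes $Q_i$ for $j<i$.

We can therefore define groups $A_i$ and homomorphisms $\alpha_i:A_i\to G$ by $A_0=1$ and
$$
A_i=Q_i\rtimes A_{i-1},\qquad\alpha_i(q,h)=q\,\alpha_{i-1}(h),
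$$
where $A_{i-1}$ acts on $Q_i$ by conjugation through $\alpha_{i-1}$. The induced maps $\bar\alpha_i:A_i\to G/G_i$ are surjective, and are compatible with the projections $A_i\to A_{i-1}$.

\subsection{Construction of the field}

Write $N=\prod N_p$ as the product of its Sylow subgroups, and choose $t$ such that $2^t>\#G$. We construct compatible surjections $\phi_i:\Gamma_k\to A_i$ such that $\phi_i(D_v)=1$ for all $v\in S$. Suppose that $\phi_{i-1}$ is known, and let $p=p_i$.

If $p$ already occurs among $p_1,\dots,p_{i-1}$, we obtain $\phi_i$ from Corollary~\ref{cor:shaf}.

Otherwise, $H=A_{i-1}$ has order prime to $p$. Let $H_0=\ker\bar\alpha_{i-1}$. The subgroup $Q_i\rtimes H_0$ is the inverse image of $G_{i-1}/G_i$ under $\bar\alpha_i$. Let $\lambda:Q_i\rtimes H_0\to\F_p$ be the composite of $\bar\alpha_i$ with a nonzero linear form on $G_{i-1}/G_i$. We obtain $\phi_i$ from Theorem~\ref{thm:layer}, applied with the $p$-group $N_p^t$, and we denote by $F_p$ the fixed field of $\phi_i^{-1}(\ker\lambda)$.

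Let $K$ be the field cut out by $\bar\alpha_\ell\circ\phi_\ell:\Gamma_k\to G$. It is Galois over $k$ with group $G$, and the places of $S$ split completely in it. For each prime $p$ dividing $\#G$, it contains $F_p$, because $\ker\bar\alpha_i\subseteq\ker\lambda$ at the corresponding step.

\subsection{The unramified extension}

Let $p$ divide $\#N$. By hypothesis $p$ divides $\#G$, so we have a surjection $\Gamma_{F_p}\to N_p^t$ which is unramified everywhere, and trivial at the places above $S$. The image of $\Gamma_K$ has index at most $\#G<2^t$. It must therefore project onto one of the $t$ factors. This gives an unramified extension of $K$ with group $N_p$, in which the places above $S$ split completely. The compositum $K'$ of these extensions has group $N$ over $K$, since their degrees are pairwise coprime. Thus $K$ satisfies (1), (2) and (3).

Finally, suppose that finitely many such fields have been found. For each of them, we add to $S$ a prime which does not split completely in it. The construction then produces a new field, so there are infinitely many. \qed


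\end{document}
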